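\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{The Kostlan ensemble with $k\gg\sqrt d$ nested ovals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the probability $p^d_k$ that a Kostlan random hypersurface of degree $d$ in $\RP^n$ has $k$ nested ovals, and we find its logarithmic asymptotics in the whole range $\sqrt d\ll k\le d/2$. For $k\ll d$ we prove that $\log p^d_k\sim-c_nk^{n+2}/d$ with an explicit constant, and we identify the limit shape of the nest. For $k\sim\alpha d/2$ we prove that $\log p^d_k\sim-I_n(\alpha)d^{n+1}$, where $I_n(\alpha)$ is the value of a convex minimization problem. The case $\alpha=1$ gives the probability that a random form is hyperbolic.
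\end{abstract}

\section{Introduction}

Hilbert's sixteenth problem asks how the components of a real algebraic hypersurface can be arranged. Its probabilistic version asks how often each arrangement occurs. The standard model is the Kostlan ensemble \cite{EK},
\[
P(x)=\sum_{|\beta|=d}\xi_\beta\sqrt{\frac{d!}{\beta_0!\cdots\beta_n!}}\;x^\beta,\qquad x\in\R^{n+1},
\]
where the $\xi_\beta$ are independent standard normal variables. We fix $n\ge2$ and let $d\to\infty$. The zero set $Z(P)\subset\RP^n$ is almost surely smooth.

A \emph{nest of depth $k$} is a sequence of nonempty open sets $D_1,\dots,D_k\subset\RP^n$, each bounded by a connected component of $Z(P)$, such that $\overline{D_i}\subset D_{i+1}$ and every loop in $\overline{D_k}$ is contractible in $\RP^n$. For $n=2$ these are $k$ ovals lying one inside the next. A \emph{center} of the nest is a point of $D_1\setminus Z(P)$. A line through a center meets each $\partial D_i$ at least twice, so $k\le d/2$. A fixed line meets $Z(P)$ in only $\sqrt d$ points on average. Our goal is to compute
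\[
p^d_k=\P[\,Z(P)\text{ has a nest of depth }k\,]
\]
on the logarithmic scale whenever $k\gg\sqrt d$.

The deepest nests have an algebraic meaning. A form is \emph{hyperbolic} \cite{Garding,HV} if there is a point outside $Z(P)$ such that the form has only real zeros on every line through that point. A nest of depth $\lfloor d/2\rfloor$ gives at least $d-1$ real zeros on each line through a center, and therefore forces hyperbolicity.

\paragraph{Literature review.}
Gayet and Welschinger \cite{GW11} proved that curves with nearly the maximal number of components are exponentially rare. The result closest to ours is due to Diatta and Lerario \cite{DL}. By approximating $P$ with a form of lower degree, they showed that nests of depth proportional to $d$ have probability at most $Ce^{-cd}$. For general $k$ their approximation theorem gives $p^d_k\le d^Ce^{-ck^2/d}$. Ancona \cite{Ancona} extended the approximation method to real projective manifolds.

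Lower bounds in this subject come from the barrier method of Nazarov and Sodin \cite{NS}, adapted to the Kostlan ensemble in \cite{GW14}. Bayraktar and Ki\c{s}isel \cite{BK} recently used radial barriers, controlled only on a family of circles, to show that a plane curve has on average many nests of depth of order $\log\log d$. We know of no previous determination of even the order of $\log p^d_k$ for $k\gg\sqrt d$.

More is known in one variable, where the zeros have an explicit joint density. Large deviations principles for their empirical measure were proved by Zeitouni and Zelditch \cite{ZZ} and, for real coefficients, by Butez \cite{Butez}. For real Ginibre matrices, Garc\'ia del Molino, Pakdaman, Touboul and Wainrib \cite{GPTW} expressed the probability of a fraction $\alpha$ of real eigenvalues through the minimum of a convex rate function over symmetric measures with mass $\alpha$ on the real line. Our problem \eqref{eq:I} has the same type of constraint. In several variables, the speed $d^{n+1}$ appears in the estimates of Shiffman, Zelditch and Zrebiec \cite{SZZ} for complex zero sets.

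\paragraph{Methods and summary of the main results.}
For $\sqrt d\ll k\ll d$ we prove (Theorem \ref{thm:moderate}) that
\begin{equation}\label{eq:cn}
\log p^d_k\sim-c_n\frac{k^{n+2}}{d},\qquad
c_n=\frac{2^{n+1}\pi^{n+2}}{(n+2)\,n!\;\B(\frac n2,\frac12)\,\B(\frac1{n+1},\frac12)^{n+1}},
\end{equation}
where $\B$ is Euler's Beta function. For plane curves, $c_2=\pi^4/(2\B(\frac13,\frac12)^3)\approx0.654$. The conditioned nest spreads over the whole projective space. Along the lines through its center, the crossings at distance $\theta$ have limiting density proportional to $(\sin\theta)^{-(n-1)/(n+1)}$.

For $2k/d\to\alpha$ we prove (Theorem \ref{thm:linear}) that
\[
d^{-n-1}\log p^d_k\to-I_n(\alpha),\qquad d^{-n-1}\log\P[P\text{ is hyperbolic}]\to-I_n(1).
\]
The function $I_n$ is continuous, convex and strictly increasing, and $I_n(0)=0$.

The proofs start from the fact that many real zeros force averages of $\log|P|$ over real points to be very negative. We show that such an averaged bound costs exactly as much as the corresponding pointwise bound on $|P|$. To do so we use $-\log|P|$ as the external field of a determinantal gas. The partition function of this gas is convex and rotation invariant in the field, and its expectation is controlled by negative moments of Gaussian vectors. The use of such moments comes from the work of Buckley, Nishry, Peled and Sodin \cite{BNPS} on hole probabilities. We then match the upper bounds with radial barriers of optimal amplitude.

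\paragraph{Organization of the paper.}
Section \ref{sec:small} computes the small ball probabilities. Section \ref{sec:linear} treats $k$ proportional to $d$, and Section \ref{sec:moderate} treats $\sqrt d\ll k\ll d$. Section \ref{sec:rate} studies $I_n$. The appendix shows that a nest does not concentrate at its center. Constants $c,C>0$ do not depend on $d$ or $k$, and limits may be taken along any sequence of degrees. For events whose measurability we do not discuss, $\P$ means outer probability.

\section{Small ball probabilities and a determinantal gas}\label{sec:small}

\subsection{Notation}
Let $N=\binom{n+d}{n}$. Let $\|\cdot\|$ be the Bombieri norm, for which $P$ is a standard Gaussian vector. The covariance of $P$ is $K(x,y)=\langle x,y\rangle^d$. We write $\sigma$ and $\sigma_\C$ for the uniform probability measures on $S^n\subset\R^{n+1}$ and $S^{2n+1}\subset\C^{n+1}$, and $\|\cdot\|_2$ for the norm of $L^2(\sigma)$. Functions and measures on $\RP^n$ are identified with even ones on $S^n$. Every complex form $Q$ of degree $d$ satisfies
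\begin{equation}\label{eq:bombieri}
|Q(z)|\le\|Q\|\,|z|^d,\qquad \|Q\|^2=N\int|Q|^2\,d\sigma_\C .
\end{equation}

On $S^n$, a form of degree $d$ is a sum of spherical harmonics $Q_\ell$ with $\ell\le d$ and $\ell\equiv d \pmod 2$. This decomposition is orthogonal for both norms, and (see \cite{FLL} or \cite[Section 2]{DL})
\[
\|Q_\ell\|_2^2=\kappa_\ell\|Q_\ell\|^2,\qquad
\kappa_\ell=\frac{d!\;\Gamma(\frac{n+1}2)}{2^d\,(\frac{d-\ell}2)!\;\Gamma(\frac{d+\ell+n+1}2)} .
\]
The first $\kappa_\ell$ is of order $d^{-n/2}$, and $\kappa_{\ell+2}/\kappa_\ell=(d-\ell)/(d+\ell+n+1)$. Multiplying these ratios gives
\begin{equation}\label{eq:kappa}
\kappa_\ell\le Cd^{-n/2}e^{-\ell^2/2d}\quad(\ell\le d),\qquad
\kappa_\ell\ge cd^{-n/2}e^{-\ell^2/2d-C\ell^3/d^2}\quad(\ell\le d/2).
\end{equation}
We write $\kappa$ for the operator that multiplies harmonics of degree $\ell$ by $\kappa_\ell$.

Let $V_L$ be the span of the harmonics whose degree is at most $L$ and has the parity of $d$. Then $\dim V_L\sim L^n/n!$. We use three classical facts.
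\begin{itemize}
\item If $(\phi_i)$ is an orthonormal family in a rotation invariant space $W$ of polynomials on $S^n$, then $\sum_i\phi_i(x)^2\le\dim W$ for all $x$, with equality for a basis.
\item By Bernstein's inequality, there is a net $\mathcal N_L\subset S^n$ of at most $CL^n$ points such that $\max_{S^n}|F|\le2\max_{\mathcal N_L}|F|$ for all $F\in V_L$.
\item \v{S}id\'ak's inequality \cite{Sidak}: a centered Gaussian vector satisfies $\P[|X_i|\le a_i\ \forall i]\ge\prod_i\P[|X_i|\le a_i]$.
\end{itemize}

We treat two regimes together. In the \emph{linear regime} we set $m=d$. In the \emph{moderate regime} $\sqrt d\ll k\ll d$ we set $m=k$. In both cases $\lambda=\lfloor m^2/d\rfloor\to\infty$, and the speed will be $m^n\lambda$.

For a compact set $\Sigma\subset\C^{n+1}$, J\k{e}drzejowski \cite{Jed} proved that the limit
\[
\td(\Sigma)=\lim_{d\to\infty}\ \max_{z_1,\dots,z_N\in\Sigma}\big|\det(z_i^\beta)_{i\le N,\,|\beta|=d}\big|^{1/(dN)}
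\]
exists. It is called the homogeneous transfinite diameter. For $w\in C(\RP^n)$ put $\Sigma_w=S^{2n+1}\cup\{e^{w(x)}x:x\in S^n\}$ and
\begin{equation}\label{eq:J}
J(w)=\frac1{n!}\log\frac{\td(\Sigma_w)}{\td(S^{2n+1})},\qquad
J_0(w)=\frac{2^{n+1}}{(n+2)\,n!}\int w_+^{1+n/2}\,d\sigma .
\end{equation}
By homogeneity of the determinant in each $z_i$, the functional $J$ is nondecreasing and Lipschitz for the uniform norm. Also $J(0)=0$. We write $J_*$ for $J$ in the linear regime and for $J_0$ in the moderate regime.

\subsection{Free energy}
Fix $w\in C(\RP^n)$. In the linear regime let $L=d$. In the moderate regime let $L=\lfloor Am\rfloor$, where $A$ is a constant with $A^2>20(1+\|w\|_\infty)$. Define $X:V_L\to L^2(\sigma)$ and $\Phi(w)$ by
\[
Xf=m^{n/2}e^{\lambda w}\kappa^{1/2}f,\qquad \Phi(w)=\tfrac12\log\det(1+X^*X).
\]
Let $K_L$ be the covariance of $P_{\le L}=\sum_{\ell\le L}P_\ell$. Fredholm's expansion reads
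\begin{equation}\label{eq:fredholm}
e^{2\Phi(w)}=\sum_{j\ge0}\frac{m^{nj}}{j!}\int D_j\,d\sigma^{\otimes j},\qquad
D_j=\det\big(K_L(x_a,x_b)\big)_{a,b\le j}\;e^{2\lambda\sum_aw(x_a)} .
\end{equation}
By H\"older's inequality, $\Phi$ is convex.

\begin{lemma}\label{lem:free}
We have $\Phi(w)/(m^n\lambda)\to J_*(w)$. In particular $J$ is convex.
\end{lemma}

\begin{proof}
Since $|\Phi(w)-\Phi(w')|\le\lambda\dim V_L\,\|w-w'\|_\infty$, we may assume that $w=\log\chi$, where $\chi$ is an even polynomial of some degree $r$ that is positive on $S^n$.

\emph{Linear regime.} We use the usual comparison of Gram and Vandermonde determinants (see \cite{BL}). Let $(e_b)$ be a Bombieri orthonormal basis. Let $\vartheta$ be the sum of $N\sigma_\C$ and of the image of $d^n\sigma$ under $x\mapsto\chi(x)x$. By \eqref{eq:bombieri}, $\det(1+X^*X)$ is the Gram determinant of $(e_b)$ in $L^2(\vartheta)$, so
\[
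e^{2\Phi(w)}=\frac1{N!}\int|\det e_b(z_a)|^2\,d\vartheta^{\otimes N}.
\]
Every complex form $Q$ of degree $d$ satisfies $\max_{\Sigma_w}|Q|^2\le C\int|Q|^2d\vartheta$. On $S^{2n+1}$ this is \eqref{eq:bombieri}. On the rest of $\Sigma_w$ it holds because the real and imaginary parts of $\chi^dQ$ lie in $V_{(r+1)d}$. Applying this bound in each variable, and using that $\vartheta$ has mass $O(d^n)$, we get
\[
\Phi(w)=\log\max_{\Sigma_w^N}|\det e_b(z_a)|+O(N\log d).
\]
Now $0\le\Phi(0)\le\frac N2\log(1+d^n)$. Since monomials have norm at least $(n+1)^{-d/2}$, the case $w=0$ shows that $\td(S^{2n+1})>0$. Subtracting this case from the general one removes the dependence on the basis. The claim follows because $dN\sim d^{n+1}/n!$.

\emph{Moderate regime.} Cut $[0,L]$ into $M$ equal intervals, and let $V_L=\bigoplus W_i$ be the corresponding decomposition by degree. With $t_i=iA/M$ we have $\dim W_i\sim m^n(t_i^n-t_{i-1}^n)/n!$. Let $W_i'\subset W_i$ be spanned by the harmonics whose degree is at distance more than $r\lambda$ from the ends of the $i$th interval. Its codimension is $o(m^n)$, because $\lambda=o(m)$.

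Let $T_i$ be the compression to $W_i$ of multiplication by $\chi$. This multiplication shifts degrees by at most $r$, so $T_i^jf=\chi^jf$ for $f\in W_i'$ and $j\le\lambda$. Hence, for fixed $j$,
\[
\tr T_i^j=\dim W_i\int\chi^j\,d\sigma+o(m^n).
\]
Thus the spectral distribution of $T_i$, which is supported in $[\min\chi,\max\chi]$, converges to the law of $\chi$ under $\sigma$.

The operator $Y=\bigoplus m^{n/2}T_i^\lambda\kappa^{1/2}$ agrees with $X$ on $\bigoplus W_i'$. By \eqref{eq:kappa}, both have norm at most $e^{C\lambda}$. Interlacing gives $\Phi(w)=\frac12\log\det(1+Y^*Y)+o(m^n\lambda)$. By \eqref{eq:kappa} again, the eigenvalues of $m^n\kappa$ on $W_i$ equal $\exp(-\lambda(t_i^2/2+O(1/M)+o(1)))$. Therefore
\[
\frac{\Phi(w)}{m^n\lambda}=\sum_{i=1}^M\frac{t_i^n-t_{i-1}^n}{n!}\int\Big(w-\frac{t_i^2}4\Big)_+d\sigma+O(1/M)+o(1).
\]
As $M\to\infty$, the sum tends to $\frac1{(n-1)!}\int\!\int_0^A(w-t^2/4)_+t^{n-1}\,dt\,d\sigma=J_0(w)$.
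\end{proof}

\subsection{Pointwise and averaged small balls}
Let $\mathcal E(w)$ be the event that some probability measure $\eta$ on $O(n+1)$, which may depend on $P$, satisfies
\[
\int\log|P(gx)|\,d\eta(g)\le-\lambda w(x)\qquad\text{for all }x\in S^n .
\]
This event is rotation invariant, and it contains the event $\{|P|\le e^{-\lambda w}\text{ on }S^n\}$.

\begin{thm}\label{thm:small}
In both regimes, for every $w\in C(\RP^n)$,
\[
\lim\frac1{m^n\lambda}\log\P[\mathcal E(w)]=\lim\frac1{m^n\lambda}\log\P\big[|P|\le e^{-\lambda w}\text{ on }S^n\big]=-J_*(w).
\]
\end{thm}

\begin{proof}
Both events are monotone in $w$, so we may again assume that $w=\log\chi$. The operator $XX^*$ has kernel
\[
m^n\chi(x)^\lambda K_L(x,y)\chi(y)^\lambda=\sum_iv_i\phi_i(x)\phi_i(y),
\]
where the $v_i$ are the eigenvalues of $X^*X$ and the $\phi_i$ are orthonormal in $V_{L+r\lambda}$. In particular $\sum_i\phi_i^2\le C_0m^n$ for some constant $C_0\ge1$.

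\emph{Upper bound.} For $0<s<1$ and measurable $h:S^n\to(-\infty,\infty]$, consider the partition function
\[
\Xi_s(h)=\sum_{j\ge0}\frac{m^{nj}}{j!}\int\det\big(K(x_a,x_b)\big)_{a,b\le j}^{s/2}\;e^{s\sum_ah(x_a)}\,d\sigma^{\otimes j}.
\]
It is nondecreasing, convex and rotation invariant in $h$. By Jensen's inequality, $\Xi_s(-\log|P|)\ge\Xi_s(\lambda w)$ on $\mathcal E(w)$.

A standard normal variable $\xi$ satisfies $\E|a+\xi|^{-s}\le C_s<\infty$ for all $a\in\R$. The determinant of a covariance matrix is the product of the successive conditional variances. Conditioning one variable at a time, we obtain $\E\prod_{a\le j}|P(x_a)|^{-s}\le C_s^j\det(K(x_a,x_b))^{-s/2}$ whenever the determinant is positive. Hence
\begin{equation}\label{eq:moment}
\E\,\Xi_s(-\log|P|)\le e^{C_sm^n}.
\end{equation}

Next we bound $\Xi_s(\lambda w)$ from below. By the Cauchy--Binet formula and Hadamard's inequality,
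\[
D_j=m^{-nj}\sum_{|S|=j}\Big(\prod_{i\in S}v_i\Big)\det\big(\phi_i(x_a)\big)_{i\in S,\,a\le j}^2
\le m^{-nj}e^{2\Phi(w)}\prod_{a\le j}\sum_i\phi_i(x_a)^2\le e^{2\Phi(w)}C_0^j .
\]
Moreover $D_j=0$ for $j>\dim V_L$, and $K-K_L$ is positive semidefinite. Writing $D_j=D_j^{1-s/2}D_j^{s/2}$ in \eqref{eq:fredholm}, we find
\[
e^{2\Phi(w)}\le\big(e^{2\Phi(w)}C_0^{\dim V_L}\big)^{1-s/2}\,\Xi_s(\lambda w).
\]
Thus $\Xi_s(\lambda w)\ge e^{s\Phi(w)-Cm^n}$. Markov's inequality and \eqref{eq:moment} give $\P[\mathcal E(w)]\le e^{-s\Phi(w)+O(m^n)}$. Apply Lemma \ref{lem:free} and let $s\to1$.

\emph{Lower bound.} Let $F=\chi^\lambda P_{\le L}=m^{-n/2}\sum_i\sqrt{v_i}\,\xi_i\phi_i$, with $\xi_i$ independent standard normal. Define a probability measure by
\[
d\mathbb Q=\exp\big(\Phi(w)-\tfrac12m^n\|F\|_2^2\big)\,d\P .
\]
Under $\mathbb Q$ the $\xi_i$ are independent centered normal variables of variance $1/(1+v_i)$. So each $F(x)$ has variance at most $C_0$. \v{S}id\'ak's inequality on $\mathcal N_{L+r\lambda}$ gives $\mathbb Q[\max|F|\le\frac12]\ge e^{-Cm^n}$, and therefore
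\[
\P\big[|P_{\le L}|\le\tfrac12e^{-\lambda w}\text{ on }S^n\big]\ge e^{-\Phi(w)-Cm^n}.
\]
This finishes the linear regime, where $P_{\le L}=P$.

In the moderate regime, let $P^{(i)}$ be the part of $P$ with degrees in $(iL,(i+1)L]$, for $i\ge1$. By \eqref{eq:kappa}, for large $d$ the standard deviation of $P^{(i)}(x)$ is at most $e^{-i^2A^2\lambda/5}\le8^{-i-1}e^{-\lambda\|w\|_\infty}$. Hence $|P^{(i)}(x)|\le2^{-i-2}e^{-\lambda\|w\|_\infty}$ with probability at least $1-16^{-i}$. By \v{S}id\'ak's inequality, this holds for all $i$ and all $x\in\mathcal N_{(i+1)L}$ with probability at least
\[
\prod_{i\ge1}(1-16^{-i})^{C(iL)^n}\ge e^{-Cm^n}.
\]
On that event, which is independent of $P_{\le L}$, we have $|P-P_{\le L}|\le\frac12e^{-\lambda w}$ on $S^n$.
\end{proof}

The next statement is the barrier argument of \cite{NS}, in the radial form used in \cite{BK}, combined with Theorem \ref{thm:small}.

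\begin{corollary}\label{cor:barrier}
Let $w\in C(\RP^n)$. Suppose that for large $d$ there are a real form $Q$ of degree $d$ with $\|Q\|^2=o(m^n\lambda)$ and angles $0\le\theta_0<\dots<\theta_k\le\pi/2$ such that $(-1)^iQ>e^{-\lambda w}$ on $\{x\in S^n:x_0=\cos\theta_i\}$. Then $\liminf(m^n\lambda)^{-1}\log p^d_k\ge-J_*(w)$.
\end{corollary}

\begin{proof}
By continuity we may take $\theta_0>0$ and $\theta_k<\pi/2$. The set $\mathcal S$ of forms bounded in modulus by $e^{-\lambda w}$ on $S^n$ is symmetric, so $\P[P\in Q+\mathcal S]\ge e^{-\|Q\|^2/2}\,\P[P\in\mathcal S]$.

If $P\in Q+\mathcal S$, then $P$ has alternating signs on $k+1$ concentric spheres in the chart $x_0=1$. Between two consecutive spheres, a generic ray from the origin crosses $Z(P)$ an odd number of times. So it crosses some component an odd number of times. By the Jordan--Brouwer theorem, this component encloses the inner sphere. These $k$ components bound a nest.
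\end{proof}

\section{Asymptotic behavior of $p^d_k$ for $k\sim\alpha d/2$}\label{sec:linear}

We view $\CP^1$ as a round sphere with equator $\RP^1$ and chordal distance $[z,a]=|z_0a_1-z_1a_0|/(|z||a|)$. The potential of a probability measure $\mu$ on $\CP^1$ is
\[
U_\mu(z)=-\int\log[z,a]\,d\mu(a).
\]
If a binary form $q$ of degree $d$ has zero distribution $\mu$, then
\begin{equation}\label{eq:binary}
\frac1d\log|q(z)|=\frac1d\log\max_{S^3}|q|-\big(U_\mu(z)-\min U_\mu\big),\qquad z\in S^3 .
\end{equation}

The map $(\mu,z)\mapsto U_\mu(z)$ is lower semicontinuous for the weak topology. The map $\mu\mapsto\min U_\mu$ is continuous (see also \cite{ZZ}). Indeed, the average $U^r_\mu(z)$ of $U_\mu$ over the cap of radius $r$ around $z$ is jointly continuous. The Laplacian of $U_\mu$ is bounded above by an absolute constant, so $\min U_\mu\le\min U^r_\mu\le\min U_\mu+Cr^2$.

For $\alpha\in[0,1]$, let $\M_\alpha$ be the set of probability measures $\mu$ on $\CP^1$ that are invariant under complex conjugation and under $z_1\mapsto-z_1$, and that satisfy $\mu(\RP^1)\ge\alpha$. It is convex and compact. To $\mu\in\M_0$ we attach the lower semicontinuous even function
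\[
w_\mu(x)=U_\mu\big([x_0:|x'|]\big)-\min U_\mu,\qquad x=(x_0,x')\in S^n .
\]
We extend $J$ to lower semicontinuous $w\ge0$ by $J(w)=\sup\{J(v):v\le w,\ v\text{ continuous}\}$. By Dini's theorem, $J(v_j)\to J(w)$ whenever continuous functions $v_j$ increase to $w$. So the extension is still nondecreasing and convex. We set
\begin{equation}\label{eq:I}
I_n(\alpha)=\inf_{\mu\in\M_\alpha}J(w_\mu).
\end{equation}

\begin{thm}\label{thm:linear}
If $1\le k\le d/2$ and $2k/d\to\alpha$, then $d^{-n-1}\log p^d_k\to-I_n(\alpha)$. Moreover,
\[
d^{-n-1}\log\P[P\text{ is hyperbolic}]\to-I_n(1).
\]
\end{thm}

\begin{proof}
\emph{Upper bound.} Consider the event that there is a point outside $Z(P)$ such that $P$ has at least $2k$ real zeros, with multiplicity, on every line through it. It contains the event that there is a nest of depth $k$. For $k=\lfloor d/2\rfloor$ it contains all hyperbolic forms. We may assume that $\|P\|\le d^{n+1}$, since the opposite has probability at most $2^{N/2}e^{-d^{2n+2}/4}$.

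Rotate $P$ so that the point becomes $e=(1,0,\dots,0)$. For $\omega\in S^{n-1}$, let $\mu_\omega$ be the zero distribution of the binary form $P(z_0,z_1\omega)$. Its average $\mu$ over $\omega$ belongs to $\M_{2k/d}$, and the average of $\min U_{\mu_\omega}$ is at most $\min U_\mu$. Let $\eta$ be the Haar measure of the stabilizer of $e$. Averaging \eqref{eq:binary} and using \eqref{eq:bombieri}, we get
\begin{equation}\label{eq:averaged}
\frac1d\int\log|P(gx)|\,d\eta(g)\le\frac{(n+1)\log d}{d}-w_\mu(x).
\end{equation}

Let $t<I_n(\alpha)$. For each $\mu_0\in\M_\alpha$ there are a continuous $w$ and $\eps>0$ with $J(w)>t$ and $w+\eps<w_{\mu_0}$. By joint lower semicontinuity, $w+\eps<w_\mu$ for all $\mu$ in an open neighborhood of $\mu_0$. Finitely many of these neighborhoods cover $\M_\alpha$. By compactness they also cover $\M_{2k/d}$ for large $d$. So \eqref{eq:averaged} places $P$ in one of finitely many fixed events $\mathcal E(w)$ with $J(w)>t$, and Theorem \ref{thm:small} gives the upper bound.

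\emph{Lower bound.} It is enough to treat nests, since a nest of depth $\lfloor d/2\rfloor$ forces hyperbolicity. Write $\mu\in\M_\alpha$ as $\alpha\mu_1+(1-\alpha)\mu_2$ with $\mu_1\in\M_1$ and $\mu_2\in\M_0$. Fix a small $\eps>0$. We move mass along meridians as follows. All of $\mu_1$ goes to latitude $+\eps$. The part of $\mu_2$ at latitudes in $(-\eps,\eps)$ is split equally between latitudes $\pm\eps$. Call the results $\mu_1^\eps$ and $\mu_2^\eps$, and put $\mu^\eps=\alpha\mu_1^\eps+(1-\alpha)\mu_2^\eps$. These measures are invariant under $a\mapsto a^\dagger=[\bar a_0:-\bar a_1]$, which preserves latitude.

If $z$ is on the equator and $a$ has latitude $\beta$ and relative longitude $\varphi$, then $[z,a]^2=(1-\cos\beta\cos\varphi)/2$. For $|\beta|\le\eps$ we have $1-\cos\eps\cos\varphi\ge\cos\eps\,(1-\cos\beta\cos\varphi)$. Hence $U_{\mu^\eps}\le U_\mu-\frac12\log\cos\eps$ on the equator. Also $\min U_{\mu^\eps}\to\min U_\mu$ as $\eps\to0$. The continuous even function
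\[
w(x)=U_{\mu^\eps}\big([x_0:|x'|]\big)-\min U_{\mu^\eps}+\eps
\]
therefore satisfies $\limsup_{\eps\to0}J(w)\le J(w_\mu)$.

We now build a barrier for $w$, using the classical Hermite--Biehler argument. Let $\iota\in\{0,1\}$ be the parity of $d$. Choose two binary forms:
\begin{itemize}
\item $F$ has degree $2k+\iota$. Its zeros are $k$ pairs $\{a,a^\dagger\}$ at latitudes at least $\eps$, together with the north pole if $\iota=1$.
\item $G$ has degree $d-2k-\iota$. Its zeros are quadruples $\{a,\bar a,a^\dagger,\bar a^\dagger\}$ at latitudes outside $(-\eps,\eps)$, together with the two poles if the degree is not a multiple of $4$.
\end{itemize}
We place the zeros so that their counting measures, divided by $d$, converge to $\alpha\mu_1^\eps$ and $(1-\alpha)\mu_2^\eps$ respectively. We normalize by $F(1,0)>0$, $G(1,0)>0$ and $\max_{S^3}|FG|=1$. Then $G$ is real, even in $z_1$ and positive on $S^1$, and $F(z_0,-z_1)=\overline{F(\bar z_0,\bar z_1)}$. The zeros stay away from the equator, so their potentials converge uniformly there. By \eqref{eq:binary} and the continuity of $\min U$, for large $d$ we have
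\[
|FG|(x_0,|x'|)\ge e^{-dw(x)},\qquad x\in S^n .
\]

All zeros of $F$ lie in the same open hemisphere. So the argument of $F(\cos\theta,\sin\theta)$ is strictly monotone and varies by $\pi\deg F$ over $[-\pi/2,\pi/2]$. It is odd in $\theta$. Hence there are $0=\theta_0<\dots<\theta_k\le\pi/2$ at which $F=(-1)^i|F|$. The form
\[
q(z_0,z_1)=G(z_0,z_1)\big(F(z_0,z_1)+F(z_0,-z_1)\big)
\]
is real and even in $z_1$, and it equals $2(-1)^i|FG|$ at these angles. So $Q(x)=q(x_0,|x'|)$ is a real form of degree $d$ with the signs required in Corollary \ref{cor:barrier}. Since $|z_1^2+\dots+z_n^2|\le|z'|^2$, we have $|Q|\le2$ on $S^{2n+1}$, and \eqref{eq:bombieri} gives $\|Q\|^2\le4N$. Thus $\liminf d^{-n-1}\log p^d_k\ge-J(w)$. Let $\eps\to0$ and optimize over $\mu$.
\end{proof}

\section{Explicit rate and limit shape for $\sqrt d\ll k\ll d$}\label{sec:moderate}

In this section $m=k$. We parametrize the lines through $e=(1,0,\dots,0)$ by $x(\theta,\omega)=(\cos\theta,\omega\sin\theta)$, with $\theta\in\R/\pi\mathbb Z$ and $\omega\in S^{n-1}$. We write $d\omega$ for the uniform probability measure. Let $\varpi$ be the law of $x(\theta,\omega)\in\RP^n$ when $\theta$ and $\omega$ are uniform. Then
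\[
\sigma=\rho\,\varpi,\qquad \rho=\pi|\sin\theta|^{n-1}/\B(\tfrac n2,\tfrac12).
\]
If $P(e)\ne0$, we record the crossings of these lines with $Z(P)$ in the measure
\[
\nu_P=\frac1{2k}\int\sum_{\theta\in[0,\pi):\;P(x(\theta,\omega))=0}\delta_{x(\theta,\omega)}\;d\omega .
\]
Its total mass $|\nu_P|$ is at least $1$ when $e$ is a center of a nest of depth $k$.

For a finite measure $\nu$ on $\RP^n$, set $R(\nu)=J_0(f^2)$ if $\nu=f\varpi$, and $R(\nu)=\infty$ if $\nu$ has no density. H\"older's inequality gives
\[
\Big(\int f\,d\varpi\Big)^{n+2}\le\int f^{n+2}\,d\sigma\;\Big(\int\rho^{-1/(n+1)}\,d\varpi\Big)^{n+1}.
\]
With $c_n$ as in \eqref{eq:cn}, this says that $R(\nu)\ge c_n|\nu|^{n+2}$. Equality holds exactly for the multiples of the probability measure
\[
\nu_*=f_*\varpi,\qquad f_*=\frac{\pi\,|\sin\theta|^{-(n-1)/(n+1)}}{\B(\frac1{n+1},\frac12)} .
\]

\subsection{Lower bound}

\begin{proposition}\label{pro:lower}
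We have $\liminf(k^n\lambda)^{-1}\log p^d_k\ge-c_n$.
\end{proposition}

\begin{proof}
Let $f(\theta)$ be a positive, even, $\pi$-periodic trigonometric polynomial with mean $1$. Let $0<\eps<1$, and let $\iota\in\{0,1\}$ be the parity of $d$. Put
\[
w=(1+\eps)f^2,\qquad S(\theta)=2\int_0^\theta f,\qquad q(\theta)=2e^{-\lambda w(\theta)}\cos\big(kS(\theta)+\iota\theta\big).
\]
Since $S(\pi/2)=\pi$, there are $0=\theta_0<\dots<\theta_k\le\pi/2$ with $q(\theta_i)=2(-1)^ie^{-\lambda w(\theta_i)}$. The function $q$ is entire and even, and $q(\theta+\pi)=(-1)^dq(\theta)$. So $q=\sum_jb_j\cos j\theta$, where $j\equiv d\pmod2$.

For real $\theta$, $|y|\le1$ and large $d$,
\[
|q(\theta+iy)|\le C\exp\big(-(1+\eps)\lambda f(\theta)^2+2kf(\theta)|y|+Cky^2\big)\le C\exp\Big(\frac{d\,y^2}{1+\eps/2}\Big).
\]
The last step maximizes over the value of $f(\theta)$ and uses $k=o(d)$. Parseval's identity at height $y=(1+\eps/2)\ell/2d$ gives
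\begin{equation}\label{eq:tail}
\sum_{j\ge\ell}b_j^2\le Ce^{-(1+\eps/2)\ell^2/2d},\qquad 0\le\ell\le d .
\end{equation}

By \eqref{eq:kappa}, there is $\delta\in(0,\frac12)$ such that $\kappa_\ell\ge cd^{-n/2}e^{-(1+\eps/4)\ell^2/2d}$ for $\ell\le\delta d$. Each $\cos j\theta$ is a polynomial in $x_0=\cos\theta$ with the degree and parity of $j$. So $\sum_{j\le\delta d}b_j\cos j\theta$ is the restriction to $S^n$ of a form $Q$ of degree $d$. Taking $y=\delta/2$ shows that $\sum_{j>\delta d}|b_j|\le e^{-cd}$ for large $d$. Since $\lambda=o(d)$, the form $Q$ has the signs required in Corollary \ref{cor:barrier}.

The terms with $j<\ell$ do not contribute to the harmonics of degree at least $\ell$. As $\rho$ is bounded, $\sum_{\ell'\ge\ell}\|Q_{\ell'}\|_2^2\le C\sum_{j\ge\ell}b_j^2$. Grouping the degrees into blocks of length $\sqrt d$ and using \eqref{eq:tail}, we obtain
\[
\|Q\|^2\le Cd^{n/2}\sum_{i\ge0}e^{(1+\eps/4)(i+1)^2/2-(1+\eps/2)i^2/2}\le Cd^{n/2}=o(k^n\lambda).
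\]
So the lower limit is at least $-J_0(w)=-(1+\eps)^{1+n/2}R(f\varpi)$. Truncating $f_*$, approximating uniformly and normalizing, we can make $R(f\varpi)$ arbitrarily close to $R(\nu_*)=c_n$.
\end{proof}

\subsection{Upper bound}
Restricted to the real axis, the Green function of the strip $|\mathrm{Im}\,z|<\tau$ with pole at $0$ is
\[
G_\tau(t)=\log\coth\frac{\pi|t|}{4\tau},\qquad\text{and}\qquad\int_\R G_\tau=\pi\tau .
\]
Define $\Gamma_\tau(x(\theta,\omega))=\sum_aG_\tau(\theta-a)$, where $a$ runs over all zeros in $\R$ of $P(x(\cdot,\omega))$.

\begin{lemma}\label{lem:jensen}
Fix $0<\eps\le1/12$. For large $d$ there is a rotation invariant event $\mathcal G$, with $\P[\mathcal G^c]\le e^{-k^n\lambda^2/5}$, on which the following holds. If $P(e)\ne0$ and $0<\tau\le1$, then on $\RP^n\setminus\{e\}$
\begin{equation}\label{eq:jensen}
\log|P|\le(1+3\eps)d\tau^2-\Gamma_\tau+E_\tau,
\end{equation}
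where $E_\tau\ge0$, and the $\varpi$-average of $E_\tau$ over any set $B$ of positive measure is at most $C\log(\lambda/\varpi(B))$.
\end{lemma}

\begin{proof}
Let $T=\sum_\ell e^{-\eps\ell^2/2d}\|P_\ell\|^2$ and $\mathcal G=\{T\le k^n\lambda^2\}$. The variable $T$ is a combination of independent squared standard normals with coefficients in $[0,1]$. Hence $\E e^{T/4}\le e^{\E T/2}\le e^{Cd^{n/2}}$, which gives the bound on $\P[\mathcal G^c]$.

Let $P^{[j]}$ be the part of $P$ with degrees in $[j\sqrt d,(j+1)\sqrt d)$. On $\mathcal G$, \eqref{eq:kappa} gives $\|P^{[j]}\|_2\le\lambda^Ce^{-(1-\eps)j^2/4}$. Put $F_\omega(z)=(\sin z)^nP(x(z,\omega))$. The contribution of $P^{[j]}$ to $F_\omega$ is a trigonometric polynomial of degree at most $(j+1)\sqrt d+n$. Its norm in $L^2(\varpi)$ is at most $\|P^{[j]}\|_2$, because $\sin^{2n}\theta\le\rho$. By Parseval's identity and the triangle inequality,
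\begin{equation}\label{eq:strip}
\Big(\int|F_\omega(\theta+i\tau)|^2d\varpi\Big)^{1/2}\le\lambda^C\sum_{j\ge0}e^{-(1-\eps)j^2/4+((j+1)\sqrt d+n)\tau}\le\lambda^{C'}e^{(1+3\eps)d\tau^2}.
\end{equation}

The function $F_\omega$ is bounded in the strip, and $|F_\omega(\bar z)|=|F_\omega(z)|$. We apply the Poisson--Jensen formula in the strip and keep only the real zeros of $P$. This gives
\[
\log|F_\omega(\theta)|\le\int_\R\psi_\tau(\theta-t)\log|F_\omega(t+i\tau)|\,dt-\Gamma_\tau,\qquad \psi_\tau(t)=\frac1{2\tau\cosh(\pi t/2\tau)} .
\]
Here $\psi_\tau$ is a probability density. By concavity of the logarithm, \eqref{eq:jensen} holds with
\[
E_\tau=\tfrac12\log(1+Y)-n\log|\sin\theta|,\qquad Y=e^{-2(1+3\eps)d\tau^2}\int_\R\psi_\tau(\theta-t)|F_\omega(t+i\tau)|^2dt .
\]
We have $e^{E_\tau/4n}\le1+Y+|\sin\theta|^{-1/2}$, so \eqref{eq:strip} gives $\int e^{E_\tau/4n}d\varpi\le\lambda^C$. Jensen's inequality on $B$ completes the proof.
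\end{proof}

\begin{proposition}\label{pro:upper}
Let $\nu_0$ be a finite measure on $\RP^n$ and let $t<R(\nu_0)$. Then $\nu_0$ has a weak neighborhood $\mathcal O$ such that, for large $d$,
\[
\P\big[\,\exists g\in O(n+1),\ \exists\nu\in\mathcal O:\ P(ge)\ne0\text{ and }\nu_{P\circ g}\ge\nu\,\big]\le e^{-tk^n\lambda}.
\]
\end{proposition}

\begin{proof}
The case $\nu_0(\{e\})>0$ is treated in Appendix \ref{sec:center}. Assume that $\nu_0(\{e\})=0$.

Let $\eta$ be a probability measure on $O(n+1)$ with a continuous, conjugation invariant density. Under $\eta$, the point $gx\in\RP^n$ has a density $b(x,\cdot)$ with respect to $\sigma$. The kernel $b$ is continuous and depends only on the distance. Put
\[
\phi_x=b(x,\cdot)\rho,\qquad f_\eta(x)=\int\phi_x\,d\nu_0 .
\]
As $\eta$ concentrates at the identity, $f_\eta\sigma\to\rho\nu_0$ weakly. Suppose that $f_\eta$ stays bounded in $L^{n+2}(\sigma)$ along a subsequence. Then $\rho\nu_0=f\sigma$ for a weak limit $f$. Since $\rho$ vanishes only at $e$, this means $\nu_0=f\varpi$. Weak lower semicontinuity of the norm now shows that $\liminf J_0(f_\eta^2)\ge R(\nu_0)$. Fix $\eta$ with $J_0(f_\eta^2)>t$.

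The family $(\phi_x)$ is compact in $C(\RP^n)$. Given $\eps\le 1/12$, we can therefore choose $\mathcal O$ so that every $\nu\in\mathcal O$ satisfies $|\nu|\le|\nu_0|+1$ and $\int\phi_x\,d\nu\ge f_\eta(x)-\eps/2$ for all $x$.

Suppose that $P\in\mathcal G$, $P(e)\neq0$ and $\nu_P\ge\nu\in\mathcal O$. We have
\[
\int\phi_x\Gamma_\tau\,d\varpi=\frac1\pi\int\sum_{a\in[0,\pi):\;P(x(a,\omega))=0}\ \int_\R G_\tau(u)\,\phi_x(x(a+u,\omega))\,du\;d\omega .
\]
The inner integral is nonnegative. As $\tau\to0$ it equals $\pi\tau(\phi_x(x(a,\omega))+o(1))$, uniformly in all variables. So for small $\tau$,
\[
\int\phi_x\Gamma_\tau\,d\varpi\ge2k\tau\int(\phi_x-o(1))_+\,d\nu\ge2k\tau\,(f_\eta(x)-\eps).
\]
Integrate \eqref{eq:jensen} against the probability measure $\phi_x\varpi$, with $\tau=(f_\eta(x)+\eps)k/d$. For large $d$ and all $x$ we get
\begin{align*}
\int\log|P(gx)|\,d\eta(g)&\le(1+3\eps)d\tau^2-2k\tau(f_\eta(x)-\eps)+O(\log\lambda)\\
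&\le-\lambda\big(f_\eta(x)^2-C_\eta\eps\big),
\end{align*}
where $C_\eta$ does not depend on $\eps$. Thus $P\in\mathcal E(f_\eta^2-C_\eta\eps)$. By rotation invariance, the event in the statement is contained in $\mathcal G^c\cup\mathcal E(f_\eta^2-C_\eta\eps)$. Choose $\eps$ with $J_0(f_\eta^2-C_\eta\eps)>t$ and apply Theorem \ref{thm:small}.
\end{proof}

\subsection{The conditioned nest}

\begin{thm}\label{thm:moderate}
If $k/\sqrt d\to\infty$ and $k/d\to0$, then $\log p^d_k\sim-c_nk^{n+2}/d$.

Moreover, let $\mathcal U$ be a weak neighborhood of $\nu_*$, and condition on the existence of a nest of depth $k$. With probability tending to $1$, we have $\nu_{P\circ g}\in\mathcal U$ for every $g\in O(n+1)$ such that $ge$ is a center of such a nest.
\end{thm}

\begin{proof}
Let $\mathcal C$ be the compact set of measures with $1\le|\nu|\le2$. If $ge$ is a center, then either $\nu_{P\circ g}\in\mathcal C$, or $\nu_{P\circ g}$ dominates a measure of mass $2$. We have $R\ge c_n$ on $\mathcal C$. For $t<c_n$, cover $\mathcal C$ by finitely many neighborhoods from Proposition \ref{pro:upper}. This gives $p^d_k\le Ce^{-tk^n\lambda}$. Together with Proposition \ref{pro:lower}, it proves the first claim.

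For the second, we may assume that $\mathcal U$ is open and contains no measure of mass $2$. Every $\nu_0$ in the compact set $\mathcal C\setminus\mathcal U$ has $R(\nu_0)>c_n$. A finite covering then bounds the unconditional probability of the exceptional event by $Ce^{-tk^n\lambda}$ for some $t>c_n$. This is $o(p^d_k)$.
\end{proof}

\section{Properties of the rate function $I_n$}\label{sec:rate}

\begin{proposition}\label{pro:rate}
The infimum in \eqref{eq:I} is attained. The function $I_n$ is finite, continuous, convex and strictly increasing on $[0,1]$. It satisfies $I_n(0)=0$ and $I_n(\alpha)\sim c_n(\alpha/2)^{n+2}$ as $\alpha\to0$.
\end{proposition}

\begin{proof}
The uniform measure on $\CP^1$ has $w_\mu=0$, and the uniform measure on $\RP^1$ has $w_\mu=\frac12\log2$. Hence $0=I_n(0)\le I_n(\alpha)\le J(\frac12\log2)<\infty$.

The neighborhood argument following \eqref{eq:averaged} shows that $\mu\mapsto J(w_\mu)$ is lower semicontinuous. The set $\{(\alpha,\mu):\mu\in\M_\alpha\}$ is compact. So the infimum is attained and $I_n$ is lower semicontinuous. Since $\min U_\mu$ is concave in $\mu$, the function $w_\mu(x)$ is convex in $\mu$, and so is $J(w_\mu)$. Thus $I_n$ is convex, and therefore continuous on $[0,1]$.

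Let $\alpha_j\downarrow0$. By Theorem \ref{thm:linear}, we can choose increasing degrees $d_j$ such that $k_j=\lfloor\alpha_jd_j/2\rfloor\ge j\sqrt{d_j}$ and
\[
\big|d_j^{-n-1}\log p^{d_j}_{k_j}+I_n(\alpha_j)\big|\le\alpha_j^{n+3}.
\]
Theorem \ref{thm:moderate} along this sequence gives $I_n(\alpha_j)\sim c_n(\alpha_j/2)^{n+2}$. In particular $I_n>0$ on $(0,1]$, and convexity makes $I_n$ strictly increasing.
\end{proof}

\begin{corollary}\label{cor:uniform}
There is $C=C(n)$ such that, whenever $C\sqrt d\le k\le d/2$,
\[
\exp\big(-Ck^{n+2}/d\big)\le p^d_k\le\exp\big(-k^{n+2}/(Cd)\big).
\]
\end{corollary}

\begin{proof}
Otherwise $-dk^{-n-2}\log p^d_k$ tends to $0$ or $\infty$ along a sequence with $k/\sqrt d\to\infty$ and $2k/d\to\alpha$. This contradicts Theorem \ref{thm:moderate} if $\alpha=0$. It contradicts Theorem \ref{thm:linear} and Proposition \ref{pro:rate} if $\alpha>0$.
\end{proof}

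\begin{remark}
For constant $w$ the operator $X$ is diagonal. Since $2^d\kappa_\ell=d^{O(1)}\binom{d}{(d-\ell)/2}$, Lemma \ref{lem:free} gives
\[
I_n(1)\le J(\tfrac12\log2)=\frac1{2(n-1)!}\int_0^1t^{n-1}\,\mathsf h\Big(\frac{1-t}2\Big)dt,
\]
where $\mathsf h(u)=-u\log u-(1-u)\log(1-u)$. For plane curves this reads $I_2(1)\le(1+2\log2)/24$.
\end{remark}

\section{Conclusion}

We have obtained the following description of deep nests.
\begin{enumerate}
\item A nest of depth $k\ge C\sqrt d$ has probability $\exp(-\Theta(k^{n+2}/d))$. The exponent exceeds the one given by low degree approximation by a factor of order $k^n$.
\item For $\sqrt d\ll k\ll d$, the constant in the exponent and the distribution of the crossings are explicit.
\item For $k$ proportional to $d$, and for hyperbolicity, the rate exists and is the minimum \eqref{eq:I}. It joins the explicit rate as $\alpha\to0$.
\end{enumerate}
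We have not found a closed form for $I_n(\alpha)$, and our results do not cover depths $k=O(\sqrt d)$ below the threshold of Corollary \ref{cor:uniform}.

\appendix
\section{No concentration at the center}\label{sec:center}

We prove Proposition \ref{pro:upper} when $\nu_0$ has an atom at $e$. We first need a standard estimate of Ingham type.

\begin{lemma}\label{lem:ingham}
There are $C_1,C_2$, depending only on $n$, with the following property. If $C_1/d\le\Delta\le d^{-1/2}$ and $x_1,\dots,x_j\in S^n$ are $\Delta$-separated in $\RP^n$, then all eigenvalues of $(K(x_a,x_b))$ are at least $e^{-C_2/(d\Delta^2)}$.
\end{lemma}

\begin{proof}
For a unit vector $y\in\R^j$, let $u=\frac12\sum_ay_a(\delta_{x_a}+(-1)^d\delta_{-x_a})$, with harmonic components $u_\ell$. Then $\sum y_ay_bK(x_a,x_b)=\sum_\ell\kappa_\ell\|u_\ell\|_2^2$.

Let $f$ be the convolution of $u$ with the kernel $(1-2\,\mathrm{dist}/\Delta)_+$. It is a sum of disjoint bumps, so $\|f\|_2^2\ge c\Delta^n$ and $\|\nabla f\|_2^2\le C\Delta^{n-2}$. Hence the harmonics of degree at most $L=C'/\Delta$ carry at least half of $\|f\|_2^2$. The convolution multiplies each $u_\ell$ by a number of size $O(\Delta^n)$. Thus $\sum_{\ell\le L}\|u_\ell\|_2^2\ge c\Delta^{-n}$.

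With $C_1=2C'$ we have $L\le d/2$. By \eqref{eq:kappa}, the quadratic form is at least $c(d\Delta^2)^{-n/2}e^{-C/(d\Delta^2)}$. Since $d\Delta^2\le1$, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:upper} when $\nu_0(\{e\})>0$]
Take $\theta\in[-\pi/2,\pi/2]$, so that $|\theta|$ is the distance to $e$. Fix $0<\beta<\nu_0(\{e\})$ and put
\[
\gamma=\frac1{n+2},\qquad a_0=\log\coth\frac{3\pi}4,\qquad r_0=\Big(\frac{a_0\beta k}{2d}\Big)^{1/2},\qquad H(r)=\frac{k^2}{4d}\,r^{2\gamma-2}.
\]
Let $\delta\in(0,\frac12)$ be so small that $\sum_{i\ge0}(2^{-i}\delta)^\gamma\le\beta/2$ and $4\delta^\gamma\le a_0\beta$. Let $\mathcal O=\{\nu:\nu(|\theta|<\delta)>\beta\}$, and take $\mathcal G$ from Lemma \ref{lem:jensen} with $\eps=1/12$. We claim that for large $d$, if $P\in\mathcal G$, $P(e)\ne0$ and $\nu_P(|\theta|<\delta)>\beta$, then
\begin{equation}\label{eq:claim}
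\log\Xi_{1/2}(-\log|P|)\ge ck^n\lambda/\delta,
\end{equation}
where $c$ depends only on $n$. Both $\mathcal G$ and $\Xi_{1/2}$ are rotation invariant. So \eqref{eq:claim}, \eqref{eq:moment} and Markov's inequality prove the proposition, provided that $\delta$ is small enough.

Uniformly for $r_0\le r\le\delta$, we have
\begin{equation}\label{eq:H}
\frac\lambda{4r}\le H(r)\le H(r_0)=o(k),\qquad\text{and hence}\qquad\log(\lambda/r)=o(H(r)).
\end{equation}

\emph{Step 1: a shell on which $P$ is small.} Let $A_r=\{r/4\le|\theta|\le2r\}$, so that $\varpi(A_r)=7r/2\pi$. We show that for some $r\in[r_0,\delta]$, the $\varpi$-average of $-\log|P|$ over $A_r$ is at least $H(r)/2$. By the choice of $\delta$, one of two cases occurs.

In the first case, $\nu_P(r/2<|\theta|\le r)\ge r^\gamma$ for some $r=2^{-i}\delta\ge r_0$. Take $\tau=kr^{\gamma-1}/2d$. Then $d\tau^2=H(r)$, and $\tau\le r/4$ because $4\delta^\gamma\le a_0\beta$. From $\coth u\ge1/u$ we get $\int_{-\tau}^\tau G_\tau\ge2\tau$. Hence $\int_{A_r}\Gamma_\tau\,d\varpi\ge4kr^\gamma\tau/\pi$, and the average of $\Gamma_\tau$ over $A_r$ is at least $kr^{\gamma-1}\tau=2H(r)$. By Lemma \ref{lem:jensen} and \eqref{eq:H}, the average of $-\log|P|$ is at least $(2-\frac54-o(1))H(r)$.

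In the second case, $\nu_P(|\theta|\le r_0)\ge\beta/2$. Take $r=\tau=r_0$. Since $G_\tau\ge a_0$ on $[-3r,3r]$, the average of $\Gamma_\tau$ over $A_r$ is at least $a_0\beta k=2d\tau^2$. So the average of $-\log|P|$ is at least $(\frac38-o(1))a_0\beta k$, which exceeds $H(r_0)$ for large $d$.

\emph{Step 2: a configuration of the gas in this shell.} Write $H=H(r)$ and define $\Delta$ by $C_2/(d\Delta^2)=H/4$, that is, $k\Delta=4\sqrt{C_2}\,r^{1-\gamma}$. By \eqref{eq:H}, Lemma \ref{lem:ingham} applies for large $d$. Moreover $r/\Delta\ge ckr_0^\gamma\to\infty$.

Partition $A_r$ into the Voronoi cells $B_i$ of a maximal $\Delta$-separated subset. They have diameter at most $2\Delta$ and $\sigma$-measure at least $c\Delta^n$. The density $\rho$ varies by a bounded factor on $A_r$, so $\varpi(B_i)\le C(\Delta/r)^n\varpi(A_r)$. Let $h_i$ be the $\varpi$-average of $-\log|P|$ over $B_i$. By Step 1,
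\[
\sum_{i:\,h_i\ge H/4}h_i\ge c(r/\Delta)^nH .
\]
Each cell is within distance $\Delta$ of a bounded number of others. Coloring the cells, we find a family $\mathcal I$ of cells at mutual distance at least $\Delta$, all with $h_i\ge H/4$, that carries a fixed fraction of this sum.

In $\Xi_{1/2}$, keep only the configurations with exactly one point in each cell of $\mathcal I$ and no other point. By Lemma \ref{lem:ingham} and Jensen's inequality in each cell,
\[
\Xi_{1/2}(-\log|P|)\ge\prod_{i\in\mathcal I}c\,(k\Delta)^n\,e^{h_i/2-H/16}\ge\prod_{i\in\mathcal I}e^{h_i/8}.
\]
The last inequality uses $k\Delta\ge cr$, $h_i\ge H/4$ and \eqref{eq:H}. Finally,
\[
(r/\Delta)^nH\ge ck^n\lambda\,r^{(n+2)\gamma-2}=ck^n\lambda/r\ge ck^n\lambda/\delta .
\]
This proves \eqref{eq:claim}.
\end{proof}

\end{document}
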